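\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Capac}{cap}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\h}{h}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title{Hardy number of Koenigs domains: a short proof of the sharp estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza proved that a domain $\Omega$ with $\Omega+1\subseteq\Omega$ has Hardy number at least $1/2$ exactly when its complement is non-polar. We give a short proof by writing down a harmonic majorant of $|z|^p$ in $\Omega$ for each $0<p<1/2$. The majorization follows from Frostman's inequality and a change of scale.
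\end{abstract}
\maketitle

\section{Introduction}

The \textit{Hardy number} of a holomorphic function $f$ on the unit disc $\D$ is the critical exponent for its membership in the Hardy spaces,
$$\h(f):=\sup\left(\{0\}\cup\{p>0: f\in H^p(\D)\}\right).$$
Following Hansen \cite{Hansen}, one attaches to a domain $\Omega\subseteq\C$ the number
$$\h(\Omega):=\inf\{\h(f): f\in\Hol(\D,\Omega)\}.$$

Much work has gone into reading $\h(\Omega)$ from the geometry of $\Omega$. Hansen \cite{Hansen} computed it for starlike domains. For general domains, it was described through harmonic measure by Ess\'en \cite{Essen} and by Kim and Sugawa \cite{KS}, and through the Green function by Betsakos and Cruz-Zamorano \cite{BCZ}. Poggi-Corradini \cite{PC} studied it for the domains that come from Schr\"oder's equation in iteration theory.

Abel's equation leads instead to the \textit{Koenigs domains}, defined by the inclusion $\Omega+1\subseteq\Omega$. Call a domain \textit{regular} when its complement has positive logarithmic capacity. Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza first showed in \cite{CCKR1} that the Hardy numbers of regular Koenigs domains stay away from zero. In \cite{CCKR2} they found the best bound, which is attained by $\C\setminus(-\infty,0]$:

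\begin{theorem}[{\cite[Theorem 1.1]{CCKR2}}]\label{thm:hardy}
A Koenigs domain $\Omega$ satisfies $\h(\Omega)\geq 1/2$ if it is regular, and $\h(\Omega)=0$ if it is not. Thus $\h(\Omega)\geq1/2$ is equivalent to regularity, and $\h(\Omega)\in\{0\}\cup[1/2,+\infty]$ in all cases.
\end{theorem}

The only earlier proof known to us is that of \cite{CCKR2}, which also appears in a later version of \cite{CCKR1}. It places the equilibrium measure of a small compact set on $n$ of its translates, with weights taken from the arcsine law of $[0,n]$, and estimates the resulting potential from both sides up to $\mathcal{O}(1/\sqrt n)$. These estimates give a bound for a harmonic measure, and the Ess\'en--Kim--Sugawa formula turns that into a bound for $\h(\Omega)$.

Our proof needs neither harmonic measure, nor that formula, nor the two-sided estimates. We exhibit a harmonic majorant of $|z|^p$, and we check it with one pointwise inequality. The construction does not require the omitted sets to be translates of each other, or to lie along a ray.

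\begin{theorem}\label{thm:majorant}
Let $\Omega\subseteq\C$ be a domain and let $M,\delta>0$. Suppose that for each integer $n\geq1$ there is a compact set $E_n\subseteq\C\setminus\Omega$ with
$$\Capac(E_n)\geq\delta\qquad\text{and}\qquad \big||w|-n\big|\leq M\quad\text{for all }w\in E_n.$$
Then, for each $0<p<1/2$, there is a harmonic function $v$ on $\Omega$ with $|z|^p\leq v(z)$ for all $z\in\Omega$.
\end{theorem}

The ingredients have the following origins. Testing membership in $H^p$ by harmonic majorants is classical; see \cite{Rudin,Hansen}. The idea of adding up equilibrium potentials of omitted sets with suitable weights is taken from \cite{CCKR2}. Our weight $t^{p-1}\,dt$, the passage from $|z-w|$ to $\big||z|-|w|\big|$, and the integral in Lemma \ref{lem:integral} come from the minimum modulus theory of entire functions of order less than $1/2$; see \cite[Chapter 3]{Boas}. The saving is due to the homogeneity of this weight: a single substitution evaluates both the main term and the error.

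Section \ref{sec:prelim} lists the textbook facts that we use. Theorem \ref{thm:majorant} is proved in Section \ref{sec:majorant} and Theorem \ref{thm:hardy} in Section \ref{sec:hardy}. A closing remark, not needed for either proof, recovers the capacity estimate \cite[Theorem 1.2]{CCKR2} from the same pointwise inequality.

\begin{notation}
The expression $a_n=\mathcal{O}(b_n)$ means that $|a_n|/b_n$ is bounded for large $n$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic potentials}
The potential and the energy of a compactly supported probability measure $\mu$ on $\C$ are
$$U_\mu(z)=\int\log|z-w|\,d\mu(w),\qquad I(\mu)=\int U_\mu\,d\mu.$$
The function $U_\mu$ is harmonic off the support of $\mu$. The capacity $\Capac(X)$ of a set $X$ is the supremum of $e^{I(\mu)}$ over all such measures with support in $X$, and $X$ is \textit{polar} when $\Capac(X)=0$. In particular, every non-polar set has a non-polar compact subset. For a non-polar compact set the supremum is attained by its \textit{equilibrium measure} \cite[Theorem 3.3.2]{Ransford}.

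\begin{thm}[Frostman's inequality {\cite[Theorem 3.3.4]{Ransford}}]\label{thm:Frostman}
If $\nu$ is the equilibrium measure of a non-polar compact set $E$, then $U_\nu\geq\log\Capac(E)$ everywhere in $\C$.
\end{thm}

\subsection{Harmonic majorants}
For $0<p<+\infty$, a holomorphic function $f$ on $\D$ belongs to $H^p(\D)$ when the means $\frac1{2\pi}\int_0^{2\pi}|f(\rho e^{i\theta})|^p\,d\theta$ are bounded for $0<\rho<1$. The next two results will be used only for non-regular domains.

\begin{thm}[{\cite[Section 2.6]{Duren}}]\label{thm:least}
If $f\in H^p(\D)$, then $|f|^p$ has a least harmonic majorant in $\D$.
\end{thm}

\begin{thm}[Extended Liouville theorem {\cite[Section 3.6]{Ransford}}]\label{thm:Liouville}
If $X\subset\C$ is closed and polar, then every non-negative harmonic function on $\C\setminus X$ is constant.
\end{thm}

\section{Proof of Theorem \ref{thm:majorant}}\label{sec:majorant}

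We begin with two elementary lemmas. The first one is the pointwise inequality announced above.

\begin{lemma}\label{lem:potential}
Let $L,\delta>0$, and let $\nu$ be the equilibrium measure of a compact set $E$ with $\Capac(E)\geq\delta$. If $z\in\C$ and $x>0$ satisfy $|z-w|\geq x-L$ for all $w\in E$, then
$$U_\nu(z)\geq\log x-\frac{C}{\sqrt x},\qquad\text{where } C=\sqrt{2L}\,\max\{1,\log(2L/\delta)\}.$$
\end{lemma}

\begin{proof}
If $x\geq 2L$, then $U_\nu(z)-\log x\geq\log(1-L/x)\geq-2L/x\geq-\sqrt{2L/x}$. If $x<2L$, then Theorem \ref{thm:Frostman} gives $U_\nu(z)-\log x\geq-\log(2L/\delta)\geq-C/\sqrt{2L}\geq-C/\sqrt x$.
\end{proof}

The second lemma accounts for the exponent $1/2$. Its integral has the classical value $(\pi/p)\cot\pi p$, but only the sign matters here.

\begin{lemma}\label{lem:integral}
If $0<p<1/2$, then $\displaystyle A:=\int_0^{\infty}\log\abs{1-\frac1s}\,s^{p-1}\,ds>0$.
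\end{lemma}

\begin{proof}
The integral converges absolutely. Replace $s$ by $1/s$ on $(1,+\infty)$ and expand $\log(1-s)$ in powers of $s$. This gives
$$A=-\int_0^1s^{p-1}\log s\,ds+\int_0^1\left(s^{p-1}+s^{-p-1}\right)\log(1-s)\,ds=\frac1{p^2}-\sum_{k=1}^\infty\frac{2}{k^2-p^2}.$$
Here $1/p^2>4$, while the sum is smaller than the telescoping sum $\sum_{k\geq1}2/(k^2-1/4)=4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:majorant}]
Let $\nu_n$ be the equilibrium measure of $E_n$, and define
\begin{equation}\label{eq:u}
u(z)=\sum_{n=1}^\infty\int_{n-1}^{n}\big(U_{\nu_n}(z)-\log t\big)\,t^{p-1}\,dt,\qquad z\in\Omega.
\end{equation}
The $n$th term is a multiple of $U_{\nu_n}$ plus a constant, so it is harmonic in $\Omega$. By hypothesis,
\begin{equation}\label{eq:wt}
\big||w|-t\big|\leq M+1\qquad\text{for } w\in E_n,\quad n-1<t\leq n.
\end{equation}
Hence $|z-w|/t=1+\mathcal{O}(1/n)$, uniformly for such $w$ and $t$ and for $z$ in a bounded set. There the $n$th term of \eqref{eq:u} is $\mathcal{O}(n^{p-2})$. So the series converges locally uniformly, and $u$ is harmonic in $\Omega$.

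Now fix $z\in\Omega$ and put $r=|z|+1$. For $w$ and $t$ as in \eqref{eq:wt},
$$|z-w|\geq\big||z|-|w|\big|\geq|r-t|-(M+2).$$
Thus, for $t\neq r$, Lemma \ref{lem:potential} applies to $U_{\nu_n}(z)$ with $x=|r-t|$ and $L=M+2$, and its constant $C$ depends only on $M$ and $\delta$. Inserting this bound in \eqref{eq:u} and substituting $t=rs$, we get
$$u(z)\geq\int_0^\infty\left(\log\abs{1-\frac rt}-\frac{C}{\sqrt{|r-t|}}\right)t^{p-1}\,dt=A\,r^p-B\,r^{p-1/2},$$
where
$$B=C\int_0^\infty\frac{s^{p-1}}{\sqrt{|1-s|}}\,ds$$
is finite because $0<p<1/2$. Since $A>0$ by Lemma \ref{lem:integral}, and $r\geq\max\{1,|z|\}$, we conclude that $u(z)\geq A|z|^p-B$. The function $v=(u+B)/A$ is the required majorant.
\end{proof}

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:hardy}

\begin{proof}[\bf Proof of Theorem \ref{thm:hardy}]
Suppose that $\Omega$ is regular, and choose a non-polar compact set $E\subseteq\C\setminus\Omega$. As $\Omega+n\subseteq\Omega$, the sets $E_n=E-n$, $n\geq1$, do not meet $\Omega$. They satisfy the hypotheses of Theorem \ref{thm:majorant} with $\delta=\Capac(E)$ and $M=\max_{w\in E}|w|$. Given $0<p<1/2$, let $v$ be the majorant provided by that theorem. For every $f\in\Hol(\D,\Omega)$ the function $v\circ f$ is harmonic, so
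$$\frac1{2\pi}\int_0^{2\pi}|f(\rho e^{i\theta})|^p\,d\theta\leq\frac1{2\pi}\int_0^{2\pi}v(f(\rho e^{i\theta}))\,d\theta=v(f(0)),\qquad 0<\rho<1.$$
Therefore $f\in H^p(\D)$, and $\h(\Omega)\geq1/2$.

It is classical that every non-regular domain $\Omega$ has Hardy number zero (see \cite[Theorem 2.4]{KS}); we include the standard argument for completeness. Remove two points from $\Omega$ to obtain a domain $\Omega'$, whose complement is still polar, and let $f\colon\D\to\Omega'$ be a universal covering map. Suppose that $f\in H^p(\D)$ for some $p>0$. The least harmonic majorant of $|f|^p$, given by Theorem \ref{thm:least}, is invariant under the covering group because $|f|^p$ is. So it descends to a harmonic majorant of $|z|^p$ on $\Omega'$. This majorant is constant by Theorem \ref{thm:Liouville}, which is impossible since $\Omega'$ is unbounded. Hence $\h(f)=0$, and so $\h(\Omega)=0$.
\end{proof}

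\begin{remark}
Lemma \ref{lem:potential} also gives the other result of \cite{CCKR2}, Theorem 1.2 there: \textit{if $E\subseteq\{|w|\leq1/4\}$ is compact and non-polar and $K_n=\bigcup_{j=1}^n(E+j)$, then}
$$\log\Capac(K_n)=\log(n/4)+\mathcal{O}(1/\sqrt n).$$

For the upper bound, note that $K_n$ lies in the ellipse $|z|+|z-n|\leq n+1/2$. Its semi-axes are $(2n+1)/4$ and $\sqrt{4n+1}/4$. Its capacity is their mean \cite[Table 5.1]{Ransford}, which is $n/4+\mathcal{O}(\sqrt n)$.

For the lower bound we use the same test measure as \cite{CCKR2}, namely $\sigma=\sum_{j=1}^n\mu((j-1,j])\,\nu_j$, where $\nu_j$ and $\mu$ are the equilibrium measures of $E+j$ and $[0,n]$. Recall that $I(\mu)=\log(n/4)$ and that $\mu$ is the arcsine law \cite[p.~25]{ST}, that is, the image of normalized length on $[0,\pi/2]$ under $a\mapsto n\sin^2a$. Take distinct $s,t\in(0,n]$. If $z\in E+\lceil s\rceil$ and $w\in E+\lceil t\rceil$, then $|z-w|\geq|s-t|-3/2$. By Lemma \ref{lem:potential},
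$$U_{\nu_{\lceil t\rceil}}(z)\geq\log|s-t|-\frac{C}{\sqrt{|s-t|}},\qquad z\in E+\lceil s\rceil,$$
with $C$ depending only on $E$. Integration against $d\nu_{\lceil s\rceil}(z)\,d\mu(s)\,d\mu(t)$ yields
$$\log\Capac(K_n)\geq I(\sigma)\geq\log\frac n4-\frac{4C}{\pi^2\sqrt n}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\frac{da\,db}{\sqrt{|\sin(a-b)\sin(a+b)|}}.$$
The last integral is finite, as one sees in the variables $a-b$ and $a+b$.
\end{remark}

\end{document}
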